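\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\F}{\mathscr{F}}

\title{Short proofs of the non-improvability of endpoint estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mihula, Pick and Schikorra showed that the target
$L^{\frac{n}{n-\gamma},\infty}$ of the Riesz potential $I_\gamma$ stays optimal
when the domain $L^1$ is reduced to $L^{1,q}$, $0<q<1$. This is a consequence of
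their three abstract theorems, all of which we prove at full strength. The two
theorems on weak-type targets are obtained together, from one application of
Fatou's lemma and one elementary inequality. For the Riesz potential, the
triangle inequality replaces the rearrangement estimates and the optimality
theorem used before. For the remaining theorem, on Lorentz endpoint domains, our
proof is only a condensed form of the classical argument, but we also determine
when its approximation hypothesis can be omitted.
\end{abstract}

\maketitle

\section{Introduction and overview}

For $n\in\mathbb N$ and $0<\gamma<n$, consider the \emph{Riesz potential}
\[
  I_\gamma f(x)=\int_{\rn}|x-y|^{\gamma-n}f(y)\,dy,\qquad x\in\rn,
\]
whose normalizing constant we omit. Given $1\le p\le\frac n\gamma$, define $r$ by
$\frac1r=\frac1p-\frac\gamma n$. The classical estimates in Lorentz spaces
(see \cite{ON,St}) give
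\begin{equation}\label{E:classical}
  I_\gamma\colon L^{p,1}(\rn)\to Y_p=
  \begin{cases}
    L^{r,\infty}(\rn)&\text{if $p=1$,}\\
    L^{r,1}(\rn)&\text{if $1<p<\frac n\gamma$,}\\
    L^{\infty}(\rn)&\text{if $p=\frac n\gamma$.}
  \end{cases}
\end{equation}
When $0<q<1$, the space $L^{p,q}$ is strictly smaller than $L^{p,1}$, so one might
expect it to admit a smaller target. Mihula, Pick and Schikorra \cite{MPS} proved
that it does not, as long as the targets are rearrangement-invariant Banach
function spaces. At the two extreme values of $p$ they could allow many
quasi-Banach targets as well.

They gave two general reasons. The first, \cite[Theorem~2.7]{MPS}, says that an
optimal normable target of a Lorentz endpoint space stays optimal for smaller
domains with an equivalent fundamental function. The second consists of
\cite[Theorems~2.16 and~2.20]{MPS}. It says that a weak-type target is optimal,
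within a large class of quasi-Banach lattices, if on suitable characteristic
functions the operator dominates one of four model operators.

Our starting point is the case $p=1$ of \eqref{E:classical}. The functions
$\chi_B/|B|$, where the balls $B$ shrink to the origin, are bounded in $L^{1,q}$,
and their potentials converge to $|x|^{\gamma-n}$. By Fatou's lemma, a target
must contain this kernel. Its rearrangement is a multiple of $t^{-1/r}$, so a
rearrangement-invariant target contains all of $L^{r,\infty}$. This use of an
approximate identity is the standard way of disproving the strong-type estimate
at $p=1$, see \cite[Chapter~V, \S1.2]{St}.

The same lower limit, taken after rearranging, handles all the abstract
weak-type results (Lemma~\ref{L:fatou}). In \cite{MPS}, the model operators are
evaluated by five formulas, and separate arguments are given for small test sets,
for large test sets, and for a target space of finite measure. In
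Theorem~\ref{T:weak}, one inequality and one argument cover them all. The plan of
testing on characteristic functions and then using the weak Fatou property comes
from \cite{MPS}. What we add is that the lower limit makes it unnecessary to
treat these situations separately.

There is a further saving for $I_\gamma$. The two derivations in \cite{MPS} rely,
respectively, on the optimality theorem \cite[Theorem~6.5]{EMMP} and on lower
rearrangement estimates quoted from \cite{Sh}. Example~\ref{X:riesz} needs
neither. It obtains optimality in all three cases of \eqref{E:classical} from
$|x-y|\le|x|+|y|$.

For the theorem on Lorentz endpoint domains we fall short of a new method. Its
core, in \cite{MPS} and here, is the classical reduction to characteristic
functions, see \cite[Chapter~V, \S3]{SW}, \cite[Section~1.2]{CRS} and, closest to
the present form, \cite[Proposition~3.4]{Mu}. Our proof of
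Theorem~\ref{T:lorentz} is shorter than the one in \cite{MPS}, but it is the same
in substance. We do simplify the statement: by Proposition~\ref{P:free}, the
approximation hypothesis can be deleted unless the measure is infinite and the
fundamental function is bounded. No result of \cite{MPS} is used below.

\section{Results and proofs}

We work with $\sigma$-finite nonatomic measure spaces $(\RR,\mu)$ and
$(\SSS,\nu)$, which carry the domains and the targets, respectively. A
\emph{quasi-Banach lattice} $X$ is a complete quasi-normed space of a.e.\ finite
measurable functions in which $|f|\le|g|$ implies $\|f\|_X\le\|g\|_X$. Here
$\|f\|_X=\infty$ for $f\notin X$. It is \emph{normable} if its quasi-norm is
equivalent to a norm.

The \emph{nonincreasing rearrangement} of a function on $\RR$ is
\[
  f^*(t)=\inf\{\lambda\ge0:\mu(\{|f|>\lambda\})\le t\},\qquad t\ge0,
\]
and similarly on $\SSS$. A lattice $X$ is \emph{rearrangement-invariant} if
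$\|f\|_X$ depends only on $f^*$. Its \emph{fundamental function} is then
$\varphi_X(t)=\|\chi_E\|_X$, where $\mu(E)=t<\mu(\RR)$. The Lorentz space $L^{p,q}$
has the quasi-norm $\|f\|_{p,q}=\|t^{1/p-1/q}f^*(t)\|_{L^q(0,\infty)}$, with
$1/\infty=0$. In particular, $L^{\infty,\infty}=L^\infty$.

As in \cite{MPS}, a \emph{simple} function is one of the form
\begin{equation}\label{E:simple}
  s=\sum_{k=1}^N\alpha_k\chi_{E_k},\qquad
  \alpha_k>0,\quad E_1\subseteq\dots\subseteq E_N,\quad\mu(E_N)<\infty.
\end{equation}
An operator $T$ is \emph{sublinear} if $|T(f+g)|\le|Tf|+|Tg|$ and
$|T(\alpha f)|=\alpha|Tf|$ for $\alpha>0$. The constants hidden in $\lesssim$ and
$\gtrsim$ do not depend on the functions, sets and indices being estimated.

\begin{definition}
We write $T\colon X\to Z$, and call $Z$ a \emph{target} of $X$, if
$\|Tf\|_Z\lesssim\|f\|_X$ for $f\in X$. Given a collection $\C$ of quasi-Banach
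lattices over $(\SSS,\nu)$, a target $Y\in\C$ is \emph{optimal for $(T,X,\C)$} if
$Y\hookrightarrow Z$ for every target $Z\in\C$.
\end{definition}

\subsection{Non-improvability over a Lorentz endpoint domain}

Let $\varphi\colon[0,\mu(\RR))\to[0,\infty)$ be a nontrivial concave function, as
usual nondecreasing and vanishing at $0$. The \emph{Lorentz endpoint space}
$\Lambda_\varphi$ is the Banach lattice with the norm
\[
  \|f\|_{\Lambda_\varphi}=\int_{[0,\mu(\RR))}f^*\,d\varphi,
\]
where a jump of $\varphi$ at $0$ counts as an atom. Its fundamental function is
$\varphi$.

\begin{definition}
The operator $T$ is \emph{simply approximable from above in $(T,X,\C)$} if every
$f\in X$ admits simple functions $s_j\in X$ such that
\[
  \limsup_{j\to\infty}\|s_j\|_X\le\|f\|_X
  \quad\text{and}\quad
  \|Tf\|_Z\le C_Z\limsup_{j\to\infty}\|Ts_j\|_Z\quad\text{for all $Z\in\C$},
\]
with $C_Z$ independent of $f$.
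\end{definition}

\begin{theorem}[{\cite[Theorem~2.7]{MPS}}]\label{T:lorentz}
Let $X=\Lambda_\varphi$, let $\C$ be a collection of normable quasi-Banach
lattices over $(\SSS,\nu)$, and let $T$ be a sublinear operator on $X$ that is
simply approximable from above in $(T,X,\C)$. Suppose that
$W\hookrightarrow X$ is a rearrangement-invariant quasi-Banach lattice which
contains the simple functions and satisfies $\varphi_W\lesssim\varphi$. Then an
optimal target $Y$ for $(T,X,\C)$ is also optimal for $(T,W,\C)$.
\end{theorem}

\begin{proof}
It is enough to show that $X$ and $W$ have the same targets in $\C$. A target of
$X$ is a target of $W$. Conversely, if $T\colon W\to Z$ with $Z\in\C$, then
\begin{equation}\label{E:sets}
  \|T\chi_E\|_Z\lesssim\|\chi_E\|_W\lesssim\|\chi_E\|_X
  \qquad\text{whenever $\mu(E)<\infty$.}
\end{equation}
(If $\mu(\RR)<\infty$, the single extra function $\chi_\RR$ affects only the
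constant.) The sets in \eqref{E:simple} are nested, so
$s^*=\sum\alpha_k\chi_{E_k}^*$. Since $T$ is sublinear and $Z$ is normable,
\begin{equation}\label{E:layers}
  \|Ts\|_Z\lesssim\sum_k\alpha_k\|T\chi_{E_k}\|_Z
  \lesssim\sum_k\alpha_k\|\chi_{E_k}\|_X=\|s\|_X .
\end{equation}
Approximability now gives $T\colon X\to Z$.
\end{proof}

The next proposition is a complement and is not used later. Its point is that the
boundedness of $T$ into $Y$ already provides the continuity needed to go beyond
simple functions. Compare the density argument in \cite[Proposition~3.4]{Mu} and
the countable subadditivity of weak-type operators in \cite{GV}.

\begin{proposition}\label{P:free}
If $\mu(\RR)<\infty$ or $\varphi$ is unbounded, then Theorem~\ref{T:lorentz} holds
without the approximability assumption.
\end{proposition}

\begin{proof}
Let $T\colon W\to Z$ with $Z\in\C$, and let $f\in X$. For $k\in\mathbb Z$ put
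$F_k=\{|f|>2^k\}$ and $f_k=f\chi_{F_k\setminus F_{k+1}}$. Under either assumption,
$\mu(F_k)<\infty$. Since $|f_k|\le2^{k+1}\chi_{F_k}$ and
$\sum_k2^k\chi_{F_k}^*=\sum_k2^k\chi_{\{f^*>2^k\}}\le2f^*$, the second inequality
in \eqref{E:sets} yields
\[
  \sum_k\|f_k\|_W\lesssim\sum_k2^k\|\chi_{F_k}\|_X\le2\|f\|_X .
\]
In a normable quasi-Banach lattice, an absolutely convergent series converges in
norm and a.e.\ to the same sum. Hence $f=\sum f_k$ in $X$, and $G=\sum|Tf_k|$
satisfies $\|G\|_Z\lesssim\|f\|_X$. By sublinearity,
\[
  (|Tf|-G)_+\le\Big|T\Big(f-\sum_{|k|\le N}f_k\Big)\Big|.
\]
The right-hand side tends to $0$ in $Y$ because $T\colon X\to Y$. Thus
$|Tf|\le G$, and $T\colon X\to Z$.
\end{proof}

\begin{remark}
The remaining case is a real exception. Let $\mu(\RR)=\nu(\SSS)=\infty$ and let
$\varphi$ be bounded. Then $f\mapsto f^*(\infty)=\lim_{t\to\infty}f^*(t)$ is a
nonzero continuous seminorm on $X$. Take its kernel for $W$, and put
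$Tf=f^*(\infty)\chi_\SSS$ and $\C=\{L^1,L^\infty\}$. The space $L^\infty$ is optimal
for $(T,X,\C)$ but not for $(T,W,\C)$, since $T$ vanishes on $W$.
\end{remark}

\subsection{Endpoint targets of operators with a Calder\'on-type minorant}

A lattice $Z$ has the \emph{weak Fatou property} if $0\le f_j\nearrow f$ a.e.\
implies $\|f\|_Z\lesssim\sup_j\|f_j\|_Z$.

\begin{definition}
A rearrangement-invariant quasi-Banach lattice $Y$ over $(\SSS,\nu)$ is
\emph{Fatou-representable} if $\|f\|_Y=\|f^*\|_{\overline Y}$ for all measurable
$f$, where $\overline Y$ is a rearrangement-invariant quasi-Banach lattice over
$(0,\nu(\SSS))$ with the weak Fatou property. We denote the collection of these
lattices by $\F$.
\end{definition}

The class $\F$ contains $L^{q,\infty}(\SSS,\nu)$ for $0<q\le\infty$, represented by
$L^{q,\infty}(0,\nu(\SSS))$. By the Luxemburg representation theorem
\cite[Chapter~2, Theorem~4.10]{BS}, it also contains every
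rearrangement-invariant Banach function space.

In the next two statements, $\delta$ is any number in $(0,\nu(\SSS)]$ if
$\nu(\SSS)<\infty$, and $\delta=\infty$ otherwise.

\begin{lemma}\label{L:fatou}
Let $0<q\le\infty$ and $Y\in\F$. If a bounded sequence $\{g_j\}$ in $Y$ satisfies
\[
  \liminf_{j\to\infty}g_j^*(t)\gtrsim t^{-1/q}\qquad\text{for $0<t<\delta$,}
\]
then $L^{q,\infty}(\SSS,\nu)\hookrightarrow Y$.
\end{lemma}

\begin{proof}
The functions $\inf_{j\ge k}g_j^*$ are bounded in $\overline Y$ and increase to
$h=\liminf_j g_j^*$, so $h\in\overline Y$. If $\nu(A)\le\delta$, then
\[
  (f\chi_A)^*(t)\le\|f\|_{q,\infty}\,t^{-1/q}\chi_{(0,\delta)}(t)
  \lesssim\|f\|_{q,\infty}\,h(t),
\]
whence $\|f\chi_A\|_Y\lesssim\|h\|_{\overline Y}\|f\|_{q,\infty}$. Since $\nu$ is
nonatomic, $\SSS$ is a finite union of such sets $A$.
\end{proof}

\begin{definition}
For $\sigma=[p,q,m]$ with $p,q\in(0,\infty]$ and $m\in(0,\infty)$, the four
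\emph{model operators} act on nonnegative functions on $(0,\infty)$ by
\begin{align*}
  R_\sigma g(t)&=t^{-1/q}\int_0^{t^m}g(s)s^{1/p}\,\frac{ds}{s},
  &S^0_\sigma g(t)&=t^{-1/q}\sup_{0<s\le t^m}g(s)s^{1/p},\\
  H_\sigma g(t)&=t^{-1/q}\int_{t^m}^\infty g(s)s^{1/p}\,\frac{ds}{s},
  &S^\infty_\sigma g(t)&=t^{-1/q}\sup_{s\ge t^m}g(s)s^{1/p}.
\end{align*}
\end{definition}

\begin{theorem}[{\cite[Theorems~2.16 and~2.20]{MPS}}]\label{T:weak}
Let $X$ be a rearrangement-invariant quasi-Banach lattice over $(\RR,\mu)$ which
contains the simple functions, and let $T\colon X\to L^{q,\infty}(\SSS,\nu)$. Let
$T_\sigma$ be a model operator. Suppose that there are $C,c>0$ and sets $E_j$ of
measure $a_j\in(0,\infty)$ such that
\begin{equation}\label{E:minorant}
  (T\chi_{E_j})^*(t)\ge C\,T_\sigma\chi_{(0,a_j)}(ct)
  \qquad\text{for $0<t<\delta$ and $j\in\mathbb N$,}
\end{equation}
and that one of the following holds:
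\begin{enumerate}[\rm(i)]
\item $T_\sigma\in\{R_\sigma,S^0_\sigma\}$, $a_j\to0$, and
      $\limsup_{t\to0^+}t^{-1/p}\varphi_X(t)<\infty$;
\item $T_\sigma\in\{H_\sigma,S^\infty_\sigma\}$, $a_j\to\infty$, and
      $\limsup_{t\to\infty}t^{-1/p}\varphi_X(t)<\infty$;
\item $T_\sigma\in\{H_\sigma,S^\infty_\sigma\}$, $\nu(\SSS)<\infty$, and $E_j$ does
      not depend on $j$.
\end{enumerate}
Then $L^{q,\infty}(\SSS,\nu)$ is the optimal target for $(T,X,\F)$.
\end{theorem}

\begin{proof}
Let $T\colon X\to Y$ with $Y\in\F$. In each case $a_j^{-1/p}\|\chi_{E_j}\|_X$ is
bounded, so the sequence $g_j=a_j^{-1/p}T\chi_{E_j}$ is bounded in $Y$.

On the interval $(a/2,a)$ we have $s^{1/p}\ge(a/2)^{1/p}$, and
$\int_{a/2}^a ds/s>\frac12$. Therefore
\begin{equation}\label{E:one}
  T_\sigma\chi_{(0,a)}(\tau)\ge\tfrac12(a/2)^{1/p}\,\tau^{-1/q}
\end{equation}
whenever $(a/2,a)$ lies in the range of $s$ in the definition of $T_\sigma g(\tau)$.
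For fixed $t\in(0,\delta)$, this happens with $\tau=ct$ and $a=a_j$ for all large
$j$. In (i) the reason is that $a_j\to0$, and in (ii) that $a_j\to\infty$. In (iii)
we first decrease $\delta$ so that $(c\delta)^m\le a_1/2$. By \eqref{E:minorant} and
\eqref{E:one},
\[
  \liminf_{j\to\infty}g_j^*(t)\ge2^{-1-1/p}C(ct)^{-1/q}
  \qquad\text{for $0<t<\delta$,}
\]
and Lemma~\ref{L:fatou} gives $L^{q,\infty}(\SSS,\nu)\hookrightarrow Y$.
\end{proof}

\begin{remark}
Case (i) contains \cite[Theorem~2.16 and Remark~2.17]{MPS}, and cases (ii) and
(iii) contain the two halves of \cite[Theorem~2.20]{MPS}. The condition
$0<a_j<\infty$ is tacit there, as the test functions are normalized by
$a_j^{-1/p}$. The positive homogeneity of $T$ assumed there is not needed.
\end{remark}

We finish with the Riesz potential. The only estimate that we quote is the
upper bound \eqref{E:classical}.

\begin{example}\label{X:riesz}
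Let $0<q\le1$. If $p=1$ or $p=\frac n\gamma$, then $Y_p$ is the optimal target for
$(I_\gamma,L^{p,q}(\rn),\F)$. If $1<p<\frac n\gamma$, it is optimal among the
normable members of $\F$. In particular, $Y_p$ is always optimal among
rearrangement-invariant Banach function spaces.
\end{example}

\begin{proof}
The space $Y_p$ lies in the stated class, and it is a target by
\eqref{E:classical} and $L^{p,q}\hookrightarrow L^{p,1}$. Let $Z$ be any target in that
class. Let $B_a$ be the ball of measure $a$ centered at the origin, and let
$\rho$ be its radius. As $\|\chi_{B_a}\|_{p,q}\lesssim a^{1/p}$, the functions
$g_a=a^{-1/p}I_\gamma\chi_{B_a}$ are bounded in $Z$. The triangle inequality gives
$I_\gamma\chi_{B_a}(x)\ge a(|x|+\rho)^{\gamma-n}$. The right-hand side is radially
decreasing, so
\begin{equation}\label{E:ball}
  g_a^*(t)\gtrsim a^{1-1/p}(t+a)^{\gamma/n-1}\qquad\text{for $a,t>0$.}
\end{equation}
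If $p=1$, the right-hand side of \eqref{E:ball} tends to $t^{-1/r}$ as $a\to0$. If
$p=\frac n\gamma$, it tends to $1$ as $a\to\infty$. In both cases
Lemma~\ref{L:fatou} gives $Y_p\hookrightarrow Z$.

If $1<p<\frac n\gamma$, then \eqref{E:ball} shows that $g_a^*\gtrsim a^{-1/r}$ on
$(0,a)$, and hence $\varphi_Z(a)\lesssim a^{1/r}$. The computation
\eqref{E:layers}, with $T$ the identity and $\varphi(t)=t^{1/r}$, gives
$\|s\|_Z\lesssim\|s\|_{r,1}$ for simple $s$. Given $f\in L^{r,1}$, choose simple
$s_j\nearrow|f|$. Then $s_j^*\nearrow f^*$, and the weak Fatou property of
$\overline Z$ yields $\|f\|_Z\lesssim\|f\|_{r,1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
C.~Bennett and R.~Sharpley,
\emph{Interpolation of operators},
Pure and Applied Mathematics 129, Academic Press, Boston, 1988.

\bibitem{CRS}
M.~J. Carro, J.~A. Raposo, and J.~Soria,
\emph{Recent developments in the theory of Lorentz spaces and weighted
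inequalities}, Mem. Amer. Math. Soc. 187 (2007), no.~877; arXiv:math/0010010.

\bibitem{EMMP}
D.~E. Edmunds, Z.~Mihula, V.~Musil, and L.~Pick,
\emph{Boundedness of classical operators on rearrangement-invariant spaces},
J. Funct. Anal. 278 (2020), no.~4, 108341.

\bibitem{GV}
L.~Grafakos and M.~Visan,
\emph{Remarks on countable subadditivity}, arXiv:2304.07831.

\bibitem{MPS}
Z.~Mihula, L.~Pick, and A.~Schikorra,
\emph{Non-improvability of sharp endpoint estimates}, arXiv:2510.00792.

\bibitem{Mu}
V.~Musil,
\emph{Optimal Orlicz domains in Sobolev embeddings into Marcinkiewicz spaces},
J. Funct. Anal. 270 (2016), no.~7, 2653--2690.

\bibitem{ON}
R.~O'Neil,
\emph{Convolution operators and $L(p,q)$ spaces},
Duke Math. J. 30 (1963), 129--142.

\bibitem{Sh}
R.~Sharpley,
\emph{Counterexamples for classical operators on Lorentz--Zygmund spaces},
Studia Math. 68 (1980), no.~2, 141--158.

\bibitem{St}
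E.~M. Stein,
\emph{Singular integrals and differentiability properties of functions},
Princeton University Press, Princeton, 1970.

\bibitem{SW}
E.~M. Stein and G.~Weiss,
\emph{Introduction to Fourier analysis on Euclidean spaces},
Princeton University Press, Princeton, 1971.

\end{thebibliography}
\end{document}
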